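# Continuity of Lyapunov exponents forces smoothness of Oseledets splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a linear cocycle on a Banach space have a gap after its $r$-th Lyapunov exponent. We show that if the sum of the top $r$ exponents converges along a sequence of perturbations in operator norm, however slowly, then the Oseledets projections converge in probability at a Lipschitz rate and have a Taylor expansion to every order. No invertibility of the operators, domination, mixing or large deviation estimate is assumed. For the weaker perturbations of Keller–Liverani type we characterize convergence of the exponents in terms of the projections. We also bound the probability that the projections are far apart by the drop in the exponents, with the best constant. These results strengthen one implication in a theorem of Backes and Poletti, and correct and extend the other.

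## 1. Introduction

### Previous results

Ochs [O] proved that, for random perturbations of invertible matrix cocycles, stability of the Lyapunov exponents is equivalent to stability in probability of the Oseledets spaces. Backes and Poletti [BP] state the same equivalence for uniformly convergent sequences of continuous, possibly singular, matrix cocycles. Both results are finite-dimensional and give no rate.

More is known under additional hypotheses.

* Duarte and Klein [DK] assume uniform large deviation estimates for matrix cocycles. They obtain a Hölder bound for the Oseledets spaces outside a set of explicitly small measure.
* Froyland, González-Tokman and Quas [FGQ1, FGQ2] prove convergence of the exponents, and convergence in probability of the spaces, for particular additive noises on $\mathbb R^d$ and on Hilbert space.
* On Banach spaces, Bogenschütz [Bo] and Crimmins [C] prove stability under hyperbolicity hypotheses on the splitting. Crimmins allows the weak perturbations of Keller and Liverani [KL], and requires uniform exponential separation.
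* Smooth dependence is known in the presence of invariant cones [R], and for the top space of certain transfer operator cocycles, for example in [DGS].
* For diffeomorphisms, Buzzi, Crovisier and Sarig [BCS] and Liao, Tao, Tong and Yang [LTTY] study the defect of continuity of the exponents through projective measures and Pesin blocks.

### What is new

Let $B_k\to A$ be cocycles, and let $P_k,P$ be their Oseledets projections at a gap of $A$.

1. **Smoothness (Theorem 3).** In the setting of [BP], convergence of the exponents implies
$$\mu\{\|P_k-P\|>R\,\|B_k-A\|_\infty\}\to0$$
for a finite measurable function $R$ depending only on $A$. There is also an explicit expansion to every order. This holds for measurable cocycles on Banach spaces. It raises the Hölder exponent of [DK] to the optimal value 1 without their large deviation hypotheses. Along lines $A+sH$ of matrix cocycles it gives a result with no continuity hypothesis (Corollary 10).

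2. **The equivalence in infinite dimensions (Theorem 1).** It holds for each gap separately, for Keller–Liverani perturbations, and without uniform hyperbolicity. The base dynamics and the measure may vary.

3. **A sharp inequality (Theorem 2).** Suppose the sum of the top exponents drops by $d$ and the gap is $g$. Then the projections are close outside a set of probability $2d/g+o(1)$, and the constant 2 is optimal.

4. **A correction.** The implication from subspaces to exponents is false as stated in [BP] when the cocycle may be singular (Example 11). Theorem 1 identifies exactly the missing condition.

Unlike [DK], we give no explicit rate for the measure of the exceptional set.

The two-norm framework below is that of [KL]. The idea that a drop in the exponents measures the time spent away from the fast space underlies the projective arguments of [BP, BCS]. We replace their compactness arguments by finite-time volume estimates. Section 5 applies the classical Lyapunov–Perron method on a time window of logarithmic length.

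## 2. Setting and statements

### Cocycles

Let $(X,\|\cdot\|)$ be a real Banach space. A *cocycle* consists of an invertible ergodic transformation $\sigma$ of a standard probability space $(\Omega,\mu)$ and a map $A:\Omega\to\mathcal L(X)$ with $\log^+\|A\|\in L^1$. We adopt either of the usual measurability conventions: $X$ is separable and all operator-valued maps are strongly measurable, or all these maps are a.e. limits of simple functions in operator norm.

For a function $f$ on $\Omega$ write $f(j)=f(\sigma^j\omega)$. An omitted argument means $j=0$. Put $A(j,i)=A(j-1)\cdots A(i)$ for $j\ge i$, and $A^n=A(n,0)$.

For a linear map $T$ from a finite-dimensional normed space $W$ to a normed space, set
$$\det(T|W)=\frac{\operatorname{Leb}\{v\in W:\|v\|\le1\}}{\operatorname{Leb}\{v\in W:\|Tv\|\le1\}}.\tag{1}$$
This is multiplicative, is at most $\|T\|^{\dim W}$, and vanishes if $T$ is not injective. Let $V_j(T)=\sup_{\dim W=j}\det(T|W)$, with $V_0=1$ and $V_j=0$ for $j>\dim X$. Each $V_j$ is submultiplicative.

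Let $\gamma_1(A)\ge\gamma_2(A)\ge\cdots\ge-\infty$ be the Lyapunov exponents with multiplicity. If only finitely many exceed the index of compactness, the list is continued by that index, which is $-\infty$ in finite dimensions. Put $\Lambda_j=\gamma_1+\dots+\gamma_j$. We say that $A$ has a *gap at $r$* if $\gamma_r>\gamma_{r+1}$.

We use the semi-invertible multiplicative ergodic theorem in the following standard form. See [FLQ, GQ1] for the splitting, [Bl, GQ2] for volumes, and [DF, BD] for the tempered estimates.

**(M0)** Almost surely, $\Lambda_j(A)=\lim_n\frac1n\log V_j(A^n)=\inf_n\frac1n\int\log V_j(A^n)\,d\mu$.

**(M1)** At a gap $r$ there is a measurable projection $P$ of rank $r$, with range $E$ (the fast space) and kernel $F$ (the slow space). We have $A(0)P(0)=P(1)A(0)$, the map $A:E(0)\to E(1)$ is bijective, and $\int\log\det(A|E)\,d\mu=\Lambda_r(A)$.

Put $Q=I-P$. For $j<i$ let $A(j,i):E(i)\to E(j)$ be the inverse of $A(i,j)|E(j)$.

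**(M2)** For real $\alpha<\gamma_r$, $\beta>\gamma_{r+1}$ and $\eta>0$ there is a finite measurable $C=C(\omega)\ge1$ such that
$$\|A(j,i)Q(i)\|\le Ce^{\eta|i|+\beta(j-i)}\quad(j\ge i),\qquad \|A(j,i)P(i)\|\le Ce^{\eta|i|+\alpha(j-i)}\quad(j\le i).$$

### Perturbations

Fix a second norm $|\cdot|\le\|\cdot\|$ on $X$, possibly equal to the first. Write $|T|$ for its operator norm and $\det_w$ for its determinant, and put
$$\|T\|_{sw}=\sup_{\|x\|\le1}|Tx|.$$
For subspaces let $\delta(V,W)=\sup\{\operatorname{dist}(v,W):v\in V,\ \|v\|\le1\}$. Let $\delta_w$ be the same quantity computed entirely in $|\cdot|$.

Let $B_k$ be cocycles over systems $(\Omega_k,\mu_k,\sigma_k)$. For each $k$ choose a random pair $(\omega,\omega_k)$ with marginals $\mu$ and $\mu_k$. Its law need not be invariant. The symbols $\mathbb P,\mathbb E$ refer to this pair, and *w.h.p.* means with probability tending to 1 as $k\to\infty$. Functions on $\Omega_k$ are evaluated along the orbit of $\omega_k$. We write $B(j,i)$ for $B_k(j,i)$, and $P_k,Q_k,E_k,F_k$ for the Oseledets data of $B_k$ at $r$.

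We say that $B_k$ *lies over* $A$ if $\omega=\pi_k(\omega_k)$ for a factor map $\pi_k$. This covers a fixed base, and also random perturbations.

Our hypotheses are the following.

**(H1)** Put $b=\max(1,\|A\|,|A|)$ and $b_k=\max(1,\|B_k\|,|B_k|)$. Then $\log b$ is integrable and the $\log b_k$ are uniformly integrable.

**(H2)** For each $j\in\mathbb Z$, $\|B_k(j)-A(j)\|_{sw}\to0$ in probability.

**(H3)** There are $\kappa\in\mathbb R$ and a tight sequence $D_k:\Omega_k\to[1,\infty)$ such that almost surely, for all $n\ge1$ and $x\in X$,
$$\|B_k^nx\|\le D_k(n)\Big(e^{\kappa n}\|x\|+\sum_{j=0}^ne^{\kappa(n-j)}|B_k^jx|\Big).$$

They hold in the following situations.

*One norm.* If the norms coincide, (H3) holds for every $\kappa$ with $D_k=1$. So the setting of [BP] is included. In that setting one may also let $\sigma_k^{\pm1}\to\sigma^{\pm1}$ uniformly and $\mu_k\to\mu$ weakly, by choosing pairs with $\operatorname{dist}(\omega_k,\omega)\to0$ in probability.

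*Lasota–Yorke inequalities.* Suppose $B_k$ lies over $A$ and, for a fixed $\ell$,
$$\|B_k^\ell x\|\le a\|x\|+c|x|,\qquad\|B_k\|\le c,$$
where $a,c$ are positive functions on $\Omega$ with integrable logarithms. Then (H3) holds for every $\kappa>\ell^{-1}\int\log a$. Indeed, by Birkhoff's theorem the average of $\log a$ is less than $\ell\kappa$ along at least one backward arithmetic progression of step $\ell$. Iterate the inequality along that progression, and bound the fewer than $\ell$ leftover steps at each end by $c$. Since $\log c(-j)=o(j)$, the coefficient of the term at time $-j$ is at most $D(\omega)e^{\kappa j}$ for a finite $D$.

For example, if a transfer operator cocycle on $BV[0,1]$ satisfies such an inequality with $\ell=1$ and weak norm $L^1$, then its Ulam approximations satisfy (H1)–(H3).

### Main results

In Theorems 1 and 2 we assume (H1)–(H3) and fix $r$ with
$$g:=\gamma_r(A)-\max(\gamma_{r+1}(A),\kappa)>0.$$
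The *defect* is $d_k=\Lambda_r(A)-\Lambda_r(B_k)$.

**Theorem 1.** We have $\liminf d_k\ge0$, and the following are equivalent.

* **(a)** $d_k\to0$.
* **(b)** For large $k$, $B_k$ has a gap at $r$. Moreover $\|P_k-P\|_{sw}\to0$ in probability, and the functions $\log^-\det_w(B_k|E_k)$ are uniformly integrable.
* **(c)** For large $k$ there are measurable $r$-dimensional subspaces $W_k$ on $\Omega_k$ with $B_kW_k(0)=W_k(1)$, such that $\delta_w(W_k,E)\to0$ in probability and the functions $\log^-\det_w(B_k|W_k)$ are uniformly integrable.

For invertible matrices with $\log^+\|B_k^{-1}\|$ uniformly integrable, the conditions on determinants are automatic.

**Theorem 2.**

(i) If $\limsup d_k<g/2$, then $B_k$ has a gap at $r$ for large $k$.

(ii) If each $B_k$ has a gap at $r$, then for every $\rho>0$,
$$\mathbb P(\delta_w(E_k,E)>\rho)\le\frac{d_k}g+o(1),\qquad \mathbb P(\delta(F_k,F)>\rho)\le\frac{d_k}g+o(1),$$
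$$\mathbb P(\|P_k-P\|_{sw}>\rho)\le\frac{2d_k}g+o(1).$$
All three constants are optimal.

(iii) Suppose $d_k\to0$ and $B_k$ lies over $A$. Suppose also that $b_k\le c$ and $\|B_k-A\|_{sw}\le\varepsilon_kc$, where $0<\varepsilon_k\to0$ and $\log c\in L^1(\mu)$. Then there is $\tau>0$ such that $\|P_k-P\|_{sw}\le\varepsilon_k^\tau$ w.h.p.

To state the expansion, define the Green function of $A$ at the gap $r$ by
$$G(j,i)=\begin{cases}A(j,i)Q(i),&j\ge i,\\-A(j,i)P(i),&j<i.\end{cases}$$
For an operator-valued function $H$ put
$$T_l(H)=-\sum_{j_1,\dots,j_l\in\mathbb Z}G(0,j_1+1)H(j_1)G(j_1,j_2+1)H(j_2)\cdots H(j_l)G(j_l,0).$$
This is homogeneous of degree $l$ in $H$.

**Theorem 3.** Let $A$ have a gap at $r$, let $B_k$ lie over $A$, and put $H_k=B_k-A$. Let $0<\varepsilon_k\to0$ be such that the functions $\log^+(\|H_k\|/\varepsilon_k)$ are uniformly integrable.

Then each series $T_l(H_k)$ converges absolutely almost surely, and $\varepsilon_k^{-l}\|T_l(H_k)\|$ is tight. For every $m\ge0$ there is a tight sequence $R_k$ such that the inequality
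$$\Big\|P_k-P-\sum_{l=1}^mT_l(H_k)\Big\|\le R_k\,\varepsilon_k^{m+1}\tag{2}$$
holds:

* (i) w.h.p., if $\Lambda_r(B_k)\to\Lambda_r(A)$;
* (ii) w.h.p., if the $B_k$ have a gap at $r$ and $\|P_k-P\|\to0$ in probability;
* (iii) with probability at least $1-2d_k/g-o(1)$, if the $B_k$ have a gap at $r$. Here $g$ is any finite number with $0<g\le\gamma_r(A)-\gamma_{r+1}(A)$.

If $\|H_k\|\le\varepsilon_k$ almost surely, then $R_k$ can be taken to be a single measurable function on $\Omega$ depending only on $A,r,m$.

One may take $\varepsilon_k=\|H_k\|_{L^p}$ for any $0<p\le\infty$, provided these numbers are positive and tend to 0. Constant $2\times2$ matrices already show that the Lipschitz rate, which is the case $m=0$, cannot be improved.

## 3. Volume estimates

**Lemma 4.** Let $T\in\mathcal L(X)$. The following hold with constants $c$ depending only on $j$ or $r$.

1. If $F^1,\dots,F^j$ are subspaces with $\operatorname{codim}F^i<i$, then $V_j(T)\le c\prod_{i\le j}\|T|F^i\|$.
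2. If $\dim W=r$, then $\det(T|W)\le c\,V_{r-1}(T)\min\{\|Tv\|:v\in W,\ \|v\|=1\}$.
3. Let $F,F'$ be closed subspaces of codimension $r$ with $TF\subset F'$, and let $\bar T:X/F\to X/F'$ be the induced map. Then
$$\det\bar T\le c\,V_r(T),\qquad \|T|F\|\det\bar T\le c\,V_{r+1}(T).$$

*Proof.* By John's theorem, the norms on a finite-dimensional $W$ and on $TW$ can be replaced by Euclidean norms at the cost of constants depending only on $\dim W$. The determinant then becomes the product of the singular values. This gives part 2. With the min–max principle applied to $W\cap F^i$, it also gives part 1.

For part 3, lift an Auerbach basis of $X/F$ to vectors of norm at most 2, and let $W_0$ be their span. The quotient map $W_0\to X/F$ has an inverse of norm at most $2r$. Hence $\det\bar T\le(2r)^r\det(T|W_0)$, which is the first inequality.

For the second we may assume that $\bar T$ is invertible. Take a unit vector $w\in F$ with $Tw\ne0$, and put $W=W_0\oplus\mathbb Rw$. Then $T$ is injective on $W$, and $\bar T$ factors as
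$$X/F\longrightarrow W/\mathbb Rw\longrightarrow TW/\mathbb RTw\longrightarrow X/F'.$$
The outer maps have norms at most $2r$ and 1. The middle map has determinant at most $c\det(T|W)/\|Tw\|$, because for Euclidean norms this is an identity with $c=1$. Take the supremum over $w$. ∎

We also use the following fact about coboundaries. If $\varphi,\psi$ have integrable positive parts and $\varphi-\psi=u\circ\sigma-u$ for a finite measurable $u$, then $\int\varphi=\int\psi$. Indeed, the Birkhoff averages converge to the integrals, and their difference $(u\circ\sigma^n-u)/n$ tends to 0 in probability.

Consequently, under (H1), the integral of the logarithmic determinant on an invariant bundle is the same for both norms. Likewise, the integral is the same for $E_k$ and for the isomorphic bundle $X/F_k$.

From now until the end of Section 4 assume (H1)–(H3). Put
$$\Delta_k(n)=\max_{-n\le i\le j\le n}\|B(j,i)-A(j,i)\|_{sw}.$$
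Telescoping gives
$$\|B(j,i)-A(j,i)\|_{sw}\le\sum_{l=i}^{j-1}|B(j,l+1)|\;\|B_k(l)-A(l)\|_{sw}\;\|A(l,i)\|.\tag{3}$$
So $\Delta_k(n)\to0$ in probability for each fixed $n$.

Set $\bar\gamma_i=\max(\gamma_i(A),\kappa)$ and $\bar\Lambda_j=\bar\gamma_1+\dots+\bar\gamma_j$.

**Lemma 5.** Fix $j$ and put $Z_{k,n}=\big(\frac1n\log V_j(B_k^n)-\bar\Lambda_j\big)^+$. Then $\mathbb EZ_{k,n_k}\to0$ for every sequence $n_k\to\infty$. In particular, $\limsup_k\Lambda_j(B_k)\le\bar\Lambda_j$.

*Proof.* The case $j=0$ is trivial. Fix $\eta>0$. For $1\le i\le j$ let $F^i$ be the slow space of $A$ at its largest gap index less than $i$, or $X$ if there is none. Then $\operatorname{codim}F^i<i$. By (M0) and (M2) there is a finite $C(\omega)$ with $\|A^t|F^i\|\le Ce^{(\bar\gamma_i+\eta)t}$ for all $t\ge0$.

Fix $m$. Since $\Delta_k(m)\to0$ in probability, w.h.p.
$$|B_k^tx|\le(C+1)e^{(\bar\gamma_i+\eta)t}\|x\|\qquad(x\in F^i,\ 0\le t\le m,\ i\le j).$$
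As $\kappa\le\bar\gamma_i$, (H3) then gives
$$\|B_k^m|F^i\|\le(m+2)(C+1)D_k(m)\,e^{(\bar\gamma_i+\eta)m}.$$
The law of $D_k(m)$ does not depend on $m$. Hence tightness and Lemma 4(1) yield
$$\lim_{m\to\infty}\limsup_{k\to\infty}\mathbb P(Z_{k,m}>2j\eta)=0.$$

We have $Z_{k,m}\le|\bar\Lambda_j|+\frac jm\sum_{t=0}^{m-1}\log b_k(t)$. Averages of a uniformly integrable family are uniformly integrable, so the whole family $(Z_{k,m})$ is uniformly integrable. As $\eta$ was arbitrary, $\lim_m\limsup_k\mathbb EZ_{k,m}=0$.

Finally, splitting $n$ into blocks of length $m$ and using submultiplicativity and the invariance of $\mu_k$, we get
$$\mathbb EZ_{k,n}\le\mathbb EZ_{k,m}+\frac mn\,\mathbb EZ_{k,1}.$$
This proves the first assertion. The second follows from (M0). ∎

## 4. Proofs of Theorems 1 and 2

Multiplying all the cocycles by one positive constant shifts $\kappa$ and all exponents equally. It preserves the hypotheses, the projections, $g$ and $d_k$. We may therefore assume
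$$\max(\gamma_{r+1}(A),\kappa)=0,\qquad\gamma_r(A)=g.$$
With $\Lambda=\Lambda_r(A)$ we then have
$$\bar\Lambda_{r-1}=\Lambda-g,\qquad\bar\Lambda_r=\bar\Lambda_{r+1}=\Lambda.\tag{4}$$

Lemma 5 gives $\liminf d_k\ge0$. When $d_k$ is finite it also gives
$$\gamma_r(B_k)-\gamma_{r+1}(B_k)=2\Lambda_r(B_k)-\Lambda_{r-1}(B_k)-\Lambda_{r+1}(B_k)\ge g-2d_k-o(1).$$
This proves Theorem 2(i).

In the next two lemmas each $B_k$ has a gap at $r$. Fix $0<t<g$ and a sequence $n=n_k\to\infty$. Define the events
$$U_k=\{\|B(0,-n)z\|\ge e^{(g-t)n}\|z\|\text{ for all }z\in E_k(-n)\},$$
$$S_k=\{\|B(n,0)|F_k(0)\|\le e^{tn}\}.$$

**Lemma 6.** We have $t\,\mathbb P(U_k^c)\le d_k+o(1)$ and $t\,\mathbb P(S_k^c)\le d_k+o(1)$.

*Proof.* Bound $\det(B(0,-n)|E_k(-n))$ by $V_r(B(0,-n))$ on $U_k$, and by Lemma 4(2) on $U_k^c$. By Lemma 5 and (4),
$$\tfrac1n\log\det\big(B(0,-n)|E_k(-n)\big)\le\Lambda-t\mathbf 1_{U_k^c}+Z_k,$$
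where $Z_k\ge0$ and $\mathbb EZ_k\to0$. The left side has expectation $\Lambda_r(B_k)=\Lambda-d_k$. This proves the first bound.

Let $\bar B:X/F_k(0)\to X/F_k(n)$ be induced by $B(n,0)$. Use the first inequality of Lemma 4(3) on $S_k$ and the second on $S_k^c$. We obtain
$$\tfrac1n\log\det\bar B\le\Lambda-t\mathbf 1_{S_k^c}+Z_k',\qquad\mathbb EZ_k'\to0.$$
By the coboundary fact, the left side again has expectation $\Lambda-d_k$. ∎

Write $Y\lesssim Y'$ if $Y\le\Gamma_kY'$ outside an event of probability $o(1)$, where $\mathbb P(\Gamma_k>e^{\eta n})\to0$ for every $\eta>0$. Both $\Gamma_k$ and the exceptional event must be independent of the vectors and time indices in the inequality. Tight factors and powers of $n$ can be included in $\Gamma_k$.

Put $\theta=e^{-(g-t)n}$. Since $\Gamma_k\theta\le\frac12$ w.h.p., an estimate $Y\lesssim Y'+\theta Y$ implies $Y\lesssim Y'$.

**Lemma 7.** Suppose $\Delta_k(n)\le1$ w.h.p. Then
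$$\delta_w(E_k,E)\lesssim\theta\ \text{ on }U_k,\qquad\delta(F_k,F)\lesssim\theta\ \text{ on }S_k,\qquad\|P_k-P\|_{sw}\lesssim\theta\ \text{ on }U_k\cap S_k.$$

*Proof.* By (M2), uniformly for $-n\le i\le j\le n$,
$$\|A(j,i)Q(i)\|\lesssim1,\qquad\|A(i,j)P(j)\|\lesssim e^{-g(j-i)}.\tag{5}$$
The function $N=\max\{\|u\|:u\in E,\ |u|=1\}$ is finite, and $N(n)$ has the same law as $N(0)$. So $\|u\|\lesssim|u|$ on $E(0)$ and on $E(n)$.

*The fast space.* Work on $U_k$. Write $v\in E_k(0)$ as $v=B(0,-n)z$, where $z\in E_k(-n)$ and $\|z\|\le\theta\|v\|$. Put
$$u=A(0,-n)P(-n)z\in E(0).$$
For $|j|\le n$ we have
$$B(j,-n)z-A(j,0)u=\big(B(j,-n)-A(j,-n)\big)z+A(j,-n)Q(-n)z,$$
and therefore
$$|B(j,-n)z-A(j,0)u|\lesssim\theta\|v\|.\tag{6}$$
In particular $|v-u|\lesssim\theta\|v\|$.

Apply (H3) on the time interval $[-n,0]$. Using $\kappa\le0$, (5) and (6), we get
$$\|v\|\lesssim\|z\|+\sum_{j=-n}^0|B(j,-n)z|\lesssim\theta\|v\|+\|u\|.$$
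Hence
$$\|v\|\lesssim\|u\|.\tag{7}$$
It follows that $\|v\|\lesssim|u|\lesssim|v|+\theta\|v\|$, so $\|v\|\lesssim|v|$. Thus $|v-u|\lesssim\theta|v|$, which is the first claim.

*The slow space.* Let $y\in X$ and $u'\in E(0)$. By (5), the comparison of norms on $E(n)$, and $\Delta_k(n)\le1$,
$$\|Py-u'\|\lesssim e^{-gn}|A(n,0)(Py-u')|\lesssim e^{-gn}\big(|B(n,0)y-A(n,0)u'|+\|y\|\big).\tag{8}$$
On $S_k$, take $y=w\in F_k(0)$ and $u'=0$. This gives $\|Pw\|\lesssim\theta\|w\|$. Since $w-Pw\in F$, the second claim follows.

*The projection.* Work on $U_k\cap S_k$. Given $x$, put $v=P_kx$ and $w=x-v$, and define $u$ from $v$ as above. Estimate (8) with $(y,u')=(v,u)$, together with (6) at $j=n$, gives $\|Pv-u\|\lesssim\theta\|v\|$. Adding the bound on $Pw$, we get
$$\|Px-u\|\lesssim\theta(\|v\|+\|x\|).$$
By (7), $\|v\|\lesssim\|x\|+\theta\|v\|$, so $\|v\|\lesssim\|x\|$. Finally,
$$|P_kx-Px|\le|v-u|+\|u-Px\|\lesssim\theta\|x\|.\qquad∎$$

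**Proof of Theorem 2(ii).** By a diagonal argument, choose $n_k\to\infty$ so slowly that $\Delta_k(n_k)\le1$ w.h.p. For each $t<g$, Lemmas 6 and 7 give
$$g\,\mathbb P(\delta_w(E_k,E)>\rho)\le d_k+(g-t)+o(1).$$
The same bound holds for $\delta(F_k,F)$. It holds for $\|P_k-P\|_{sw}$ with $2d_k$ in place of $d_k$. Let $t\uparrow g$. Optimality is shown in Example 12. ∎

**Proof of Theorem 2(iii).** Enlarge $c$ so that the assumptions persist after the normalization and $c\ge b$. Put $M=1+\int\log c$ and $n=\lfloor\log(1/\varepsilon_k)/(2M)\rfloor$. By (3) and Birkhoff's theorem, w.h.p.
$$\Delta_k(n)\le2n\varepsilon_k\prod_{j=-n}^{n-1}c(j)\le2ne^{-n}\le1.$$
Lemmas 6 and 7 with $t=g/2$ give $\|P_k-P\|_{sw}\lesssim e^{-gn/2}$. So $\tau=g/(5M)$ works. ∎

**Lemma 8.** If $\dim W_k=r$ and $\delta_w(W_k,E)\to0$ in probability, then
$$\log\det\nolimits_w(B_k|W_k)-\log\det\nolimits_w(A|E)\to0\quad\text{in probability.}$$

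*Proof.* Send each vector of an Auerbach basis of $(W_k,|\cdot|)$ to a nearest point of $E$. This defines a linear map $L:W_k\to E$ with
$$|Lv-v|\le r\,\delta_w(W_k,E)\,|v|.$$
It is bijective w.h.p. With $N$ as in the proof of Lemma 7,
$$|B_kv-ALv|\le b_k|v-Lv|+\|B_k-A\|_{sw}\,N\,|Lv|.$$
The sequence $b_k$ is tight, and $\min\{|Au|:u\in E,\ |u|=1\}>0$ almost surely. Hence the ratios $|v|/|Lv|$ and $|B_kv|/|ALv|$ tend to 1 in probability, uniformly in $v\in W_k\setminus\{0\}$. Now use (1). ∎

**Proof of Theorem 1.** Put $\varphi=\log\det_w(A|E)$. By the coboundary fact, $\varphi$ is integrable and $\mathbb E\varphi=\Lambda$.

*(a) implies (b).* Theorem 2 gives the gap, the convergence of $P_k$, and $\delta_w(E_k,E)\to0$ in probability. Put $\varphi_k=\log\det_w(B_k|E_k)$. Then $\varphi_k\le r\log b_k$ and $\mathbb E\varphi_k=\Lambda-d_k$.

By Lemma 8, $\varphi_k-\varphi\to0$ in probability. Its positive part is uniformly integrable, so $\mathbb E(\varphi_k-\varphi)^+\to0$. Therefore
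$$\mathbb E|\varphi_k-\varphi|=2\,\mathbb E(\varphi_k-\varphi)^++d_k\to0.$$
In particular the $\varphi_k$ are uniformly integrable.

*(b) implies (c).* Put $\rho_k=N\|P_k-P\|_{sw}$, so that $|P_ku-u|\le\rho_k|u|$ for $u\in E$. When $\rho_k<1$, the map $P_k:E\to E_k$ is bijective and $\delta_w(E_k,E)\le\rho_k/(1-\rho_k)$. Take $W_k=E_k$.

*(c) implies (a).* The functions $\psi_k=\log\det_w(B_k|W_k)$ are uniformly integrable, by (c) and (H1). So Lemma 8 gives $\mathbb E\psi_k\to\Lambda$. By the coboundary fact, for every $n$,
$$\mathbb E\psi_k=\tfrac1n\,\mathbb E\log\det(B_k^n|W_k)\le\tfrac1n\,\mathbb E\log V_r(B_k^n).$$
Hence $\mathbb E\psi_k\le\Lambda_r(B_k)$, and $\limsup d_k\le0$. We already know that $\liminf d_k\ge0$. ∎

## 5. Proof of Theorem 3

The assumptions imply (H1)–(H3) with one norm and any $\kappa$. By Theorem 1, case (i) reduces to case (ii).

Multiplying $A$ and $H_k$ by one positive constant changes neither the projections nor $T_l(H_k)$. So we may assume that
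$$\gamma_{r+1}(A)<-a<a<\gamma_r(A)$$
for some $a>0$. Fix $m$. Write $H=H_k$ and $\varepsilon=\varepsilon_k$, which we may assume is less than 1. Put
$$\eta=\frac a{16(m+1)},\qquad n=\Big\lceil\frac{4(m+1)}a\log\frac1\varepsilon\Big\rceil.$$
These choices give
$$e^{-an/4}\le\varepsilon^{m+1},\qquad\varepsilon e^{3\eta n}\to0.\tag{9}$$

Let $C$ be given by (M2) with $\alpha=a$ and $\beta=-a$. Put $h_k=\varepsilon^{-1}\sup_je^{-\eta|j|}\|H(j)\|$ and $L_k=\log^+(\|H\|/\varepsilon)$. By stationarity, for $s>0$,
$$\mathbb P(\log h_k>s)\le\sum_{j\in\mathbb Z}\mathbb P(L_k>s+\eta|j|)\le\mathbb P(L_k>s)+\frac2\eta\,\mathbb E(L_k-s)^+.$$
Uniform integrability of $L_k$ shows that $h_k$ is tight.

Below, $R$ denotes a polynomial in $C$ and $h_k$ with nonnegative coefficients depending only on $a$ and $m$. It may change from line to line, and it is always tight. If $\|H_k\|\le\varepsilon_k$, then $h_k$ is bounded by a constant. This accounts for the last assertion of the theorem. We have
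$$\|G(j,0)\|\le Ce^{-a|j|},\qquad\|G(j,i+1)H(i)\|\le R\varepsilon\,e^{2\eta|i|-a|j-i|}.\tag{10}$$

**Step 1: the series.** Let $1\le l\le m$, and consider a term of $T_l(H)$ with $\max_i|j_i|=M$. The closed path $0,j_1,\dots,j_l,0$ has length at least $2M$. By (10), the term has norm at most
$$R\varepsilon^le^{2\eta lM-2aM}\le R\varepsilon^le^{-aM}.$$
There are at most $(2M+1)^l$ such terms. So the series converges absolutely and $\|T_l(H)\|\le R\varepsilon^l$. The terms with $M\ge n$ contribute at most $Re^{-an/2}\le R\varepsilon^{m+1}$.

**Step 2: an equation on the window $[-n,n]$.** Fix a unit vector $x$ and define
$$y_j=\begin{cases}B(j,0)Q_kx,&0\le j\le n,\\-B(j,0)P_kx,&-n\le j<0.\end{cases}$$
Then $y_0=Q_kx$, $y_{-n}\in E_k(-n)$, $y_n\in F_k(n)$, and
$$y_{j+1}-A(j)y_j=H(j)y_j+\mathbf 1_{\{j=-1\}}\,x\qquad(-n\le j<n).$$
Solve the $Q$-component of this recurrence forward from $-n$, and the $P$-component backward from $n$. The result is
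$$y=\xi+Ky+z,\tag{11}$$
where
$$\xi_j=G(j,0)x,\qquad(Ky)_j=\sum_{i=-n}^{n-1}G(j,i+1)H(i)y_i,$$
$$z_j=A(j,-n)Q(-n)y_{-n}+A(j,n)P(n)y_n.$$

For a sequence $f=(f_j)_{|j|\le n}$ let $\|f\|_s=\max_je^{-s|j|}\|f_j\|$. For $0\le s\le a/2$ we have $s+2\eta\le5a/8$. So (10) and $|i|\le|j|+|j-i|$ give
$$\|Kf\|_{s+2\eta}\le R\varepsilon\|f\|_s,\qquad\text{and hence}\qquad\|Kf\|_s\le R\varepsilon e^{2\eta n}\|f\|_s.\tag{12}$$
Also $\|\xi\|_0\le C$.

Put $\zeta=\|Q(-n)y_{-n}\|+\|P(n)y_n\|$. By (M2), $\|z_j\|\le Ce^{\eta n-a(n-|j|)}\zeta$. Thus
$$\|z\|_s\le Ce^{(\eta-s)n}\zeta\qquad(0\le s\le a/2).\tag{13}$$

**Step 3: the boundary term.** Let $\mathcal C_k$ be the event that both of the following cone conditions hold:
$$\|Q(-n)v\|\le\|P(-n)v\|\ \text{ for all }v\in E_k(-n),\qquad\|P(n)w\|\le\|Q(n)w\|\ \text{ for all }w\in F_k(n).$$
For $-n<i\le n$, the operator $G(-n,i)$ has range in $E(-n)$ and $G(n,i)$ has range in $F(n)$. So (11) gives
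$$P(-n)y_{-n}=\xi_{-n}+(Ky)_{-n}+A(-n,n)P(n)y_n,$$
$$Q(n)y_n=\xi_n+(Ky)_n+A(n,-n)Q(-n)y_{-n}.$$
Put $Y=\|\xi\|_0+\|Ky\|_0$. On $\mathcal C_k$ we obtain
$$\zeta\le2Y+Ce^{(\eta-2a)n}\zeta.$$

In the rest of this step and the next we work on $\mathcal C_k$, and discard events of probability $o(1)$ that do not depend on $x$. The last inequality gives $\zeta\le4Y$. Then (11) and (13) give $\|y\|_0\le5Ce^{\eta n}Y$. Substituting this in (12), we get
$$Y\le C+R\varepsilon e^{3\eta n}Y.$$
By (9), it follows that $Y\le2C$, and so $\zeta\le8C$. Since $\eta\le a/4$, estimates (13) and (9) now yield
$$\|z\|_{a/2}\le R\varepsilon^{m+1}.\tag{14}$$

**Step 4: the expansion.** By (12) and (9), w.h.p. the operator $K$ has norm at most $\frac12$ for $\|\cdot\|_{a/2}$. Equation (11) gives
$$y-\sum_{l=0}^mK^l\xi=(I-K)^{-1}(K^{m+1}\xi+z).$$
Apply the first estimate in (12) $m+1$ times. Since $2(m+1)\eta=a/8$,
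$$\|K^{m+1}\xi\|_{a/2}\le\|K^{m+1}\xi\|_{a/8}\le R\varepsilon^{m+1}.$$
Combine this with (14) and evaluate at $j=0$:
$$\Big\|Q_kx-Qx-\sum_{l=1}^m(K^l\xi)_0\Big\|\le R\varepsilon^{m+1}.$$
Here $(K^l\xi)_0$ is the series for $-T_l(H)x$ restricted to indices in $[-n,n-1]$. Step 1 bounds the omitted terms. Since $Q_k-Q=-(P_k-P)$ and all bounds are uniform in $x$, inequality (2) holds with probability at least $\mathbb P(\mathcal C_k)-o(1)$.

**Step 5: the probability of $\mathcal C_k$.** If $\|Q\|\,\delta(E_k,E)\le\frac12$, then $\|Qv\|\le\frac12\|v\|\le\|Pv\|$ for all $v\in E_k$. The analogous statement holds for $F_k$. Because $B_k$ lies over $A$, we may shift each cone condition to time 0. Thus
$$\mathbb P(\mathcal C_k^c)\le\mathbb P\big(\|Q\|\,\delta(E_k,E)>\tfrac12\big)+\mathbb P\big(\|P\|\,\delta(F_k,F)>\tfrac12\big).$$

In case (ii) the right side tends to 0, since both distances are at most $\|P_k-P\|$.

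In case (iii) apply Theorem 2(ii) with $\kappa=\gamma_r(A)-g$. For every $\rho>0$ the right side is at most
$$\frac{2d_k}g+o(1)+\mu\Big(\|Q\|>\frac1{2\rho}\Big)+\mu\Big(\|P\|>\frac1{2\rho}\Big).$$
Letting $\rho\to0$ completes the proof. ∎

## 6. Consequences

The first corollary puts the results in the form used in [BP].

**Corollary 9.** Under the hypotheses of Theorem 1, $\gamma_i(B_k)\to\gamma_i(A)$ for all $i\le r$ if and only if (b) holds at every gap of $A$ up to $r$. For $X=\mathbb R^d$ with one norm, all exponents converge if and only if (b) holds at every gap of $A$. Here $d$ counts as a gap when $\gamma_d(A)>-\infty$.

*Proof.* Necessity is Theorem 1. Conversely, (b) gives convergence of $\Lambda_j$ at each gap $j\le r$. Let $r'<r''\le r$ be consecutive gaps, allowing $r'=0$, and let $\lambda$ be the exponent of $A$ on the block $r'<i\le r''$.

Lemma 5 for $j=r'+1$ gives $\limsup\gamma_i(B_k)\le\lambda$ throughout the block. The sum over the block tends to $(r''-r')\lambda$, so each term tends to $\lambda$.

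In $\mathbb R^d$, the exponents of $A$ after its last gap equal $-\infty$. Lemma 5 with $\kappa$ arbitrarily negative shows that the corresponding exponents of $B_k$ tend to $-\infty$. ∎

The projection onto a single Oseledets block is the difference of the projections at two consecutive gaps. So Theorem 3 also gives expansions for the individual blocks considered in [BP].

*Noise.* In [FGQ1, FGQ2] the exponents of $A+\varepsilon H$ are shown to converge as $\varepsilon\to0$, where $H$ is i.i.d. uniform or Gaussian noise. In both settings, Theorem 3 upgrades convergence in probability of the spaces to the linear response formula
$$\varepsilon^{-1}(P_\varepsilon-P)\to T_1(H)\quad\text{in probability.}$$

The next result applies to every matrix cocycle with a gap, including discontinuity points of the exponents. The use of subharmonicity goes back to Herman [H].

**Corollary 10.** Let $A,H$ be matrix cocycles over the same base, and let $A$ have a gap at $r$. There is a set $S\subset\mathbb R$ of Lebesgue density one at 0 with the following property. As $s\to0$ in $S$, the cocycle $A+sH$ eventually has a gap at $r$, and for every $m$,
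$$P_{A+sH}=P+\sum_{l=1}^ms^lT_l(H)+O(|s|^{m+1})$$
in probability, in the sense of Theorem 3(i).

*Proof.* For $z\in\mathbb C$ let $u(z)$ be the decreasing limit of the subharmonic functions
$$2^{-j}\int\log\big\|{\wedge^r}(A+zH)^{2^j}\big\|\,d\mu.$$
For real $s$ we have $u(s)=\Lambda_r(A+sH)$. In particular $u(0)$ is finite, and $u$ is subharmonic.

By the Riesz decomposition, near 0 the function $u$ is the sum of a harmonic function and $\int\log|z-w|\,d\nu(w)$, where $\nu$ is a finite positive measure of compact support. Since $u(0)$ is finite, $\log|w|$ is $\nu$-integrable. Therefore, as $\rho\to0$,
$$\frac1{2\rho}\int_{-\rho}^\rho(u(s)-u(0))\,ds=o(1)+\int\Psi(\rho/w)\,d\nu(w),\qquad\Psi(z)=\frac12\int_{-1}^1\log|1-tz|\,dt.$$
The function $\Psi$ is continuous, vanishes at 0, and tends to $+\infty$ at infinity. So it is bounded below, and by Fatou's lemma the left side has lower limit at least 0.

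Together with upper semicontinuity of $u$, this shows that the average of $|u-u(0)|$ over $[-\rho,\rho]$ tends to 0. Hence $u(s)\to u(0)$ along a set $S$ of density one at 0. Apply Theorem 3(i) to any sequence $s_k\to0$ in $S\setminus\{0\}$, with $\varepsilon_k=|s_k|$. ∎

## 7. Examples

**Example 11 (uniform integrability cannot be dropped).** Take an irrational rotation of $\mathbb R/\mathbb Z$ with Lebesgue measure. Let $f_k\ge0$ be continuous, supported in $[-1/k,1/k]$, with integral 1. Put
$$A(x)=\operatorname{diag}\big(|\sin\pi x|,\ e^{-3}\big),\qquad B_k(x)=\operatorname{diag}\big(|\sin\pi x|\,e^{-f_k(x)},\ e^{-3}\big).$$
These cocycles are continuous, and $\|B_k-A\|_\infty\le\pi/k$. For all of them the fast space is the first axis and the slow space is the second. However,
$$\gamma_1(A)=-\log2,\qquad\gamma_1(B_k)=-\log2-1.$$

So convergence of the subspaces alone does not imply convergence of the exponents, contrary to [BP, Theorem 2.1]. The upper left entries also refute the formulation in terms of continuity points, since in dimension one the Oseledets decomposition is always trivial. The step that fails in [BP] is the passage to the limit in the integral of $\log(\|B_kv\|/\|v\|)$, which is not bounded below near the kernel of $A$.

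**Example 12 (the constants in Theorem 2 are optimal).** Take the dyadic odometer and the constant cocycle $A=D=\operatorname{diag}(e^{g/2},e^{-g/2})$. Use the Euclidean norm, $r=1$ and $\kappa=-g/2$. Let $O_\alpha$ be the rotation by $\alpha$. Fix $0<p<\frac12$ and put $L=\lfloor p2^k\rfloor$.

Let $B_k$ depend only on the position in the factor $\mathbb Z/2^k\mathbb Z$. Over one period it applies, in this order:

1. $O_{\pi/4}$, followed by $L$ copies of $D$;
2. $O_{\pi/2}$, followed by $L$ copies of $D$;
3. $O_{-3\pi/4}$, followed by $2^k-2L$ copies of $D$.

Each rotation is merged with the next copy of $D$ into one time step. The $B_k$ are uniformly bounded and differ from $A$ on a set of measure $3\cdot2^{-k}$. So (H1)–(H3) hold.

Since $DO_{\pi/2}D=O_{\pi/2}$, the product over a period is $D^{2^k-2L}$. Hence $d_k=gL/2^k\to pg$, and $(E_k,F_k)=(E,F)$ at the start of the period.

After $j$ steps of the first block, $E_k$ and $F_k$ are spanned by $D^j(\pm1,1)$. Both are close to $E$ when $j$ is large. After $j$ steps of the second block they are spanned by $O_{\pi/2}D^{L-j}(\pm1,1)$. Both are close to $F$ when $L-j$ is large. After the first step of the third block they again equal $E$ and $F$.

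Therefore, for $0<\rho<1$,
$$\mathbb P(\delta(E_k,E)>\rho)\to p,\qquad\mathbb P(\delta(F_k,F)>\rho)\to p,\qquad\mathbb P(\|P_k-P\|>\rho)\to2p.$$
All three bounds of Theorem 2(ii) are attained in the limit.

If instead $p=p_k\to0$ slowly, the exponents converge arbitrarily slowly, while $\|B_k-A\|_{L^1}=O(2^{-k})$. So the rate that Theorem 3 gives for the projections has no counterpart for the exponents.
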